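# Breakdown of D-Independent Criticality in the Generalized Kuramoto Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study globally coupled Kuramoto oscillators on the unit sphere in $\mathbb R^D$, with even $D$ and Gaussian natural rotations. Existing theory places the onset of coherence at the coupling $K_c$ where a stationary synchronized branch appears, with exponents $\beta=1/2$ and $\bar\nu=5/2$ for every even $D$. We prove that this picture fails for all sufficiently large even $D$. The smallest coupling at which every incoherent state is linearly unstable is $K_*=K_c-1/\sqrt2+o(1)$ as $D\to\infty$. For finite populations at couplings between these two values, a random field of tiny amplitude $\eta$ sustains a time-averaged order parameter of at least $c/\ln(1/\eta)$, from every initial condition. Even a field $\eta=N^{-100}$ therefore rules out a power-law decay of the order parameter with $N$.

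## Introduction

Synchronization turns many detuned oscillators into one macroscopic rhythm, and the Kuramoto model is the standard setting in which its onset is treated as a phase transition [1]. For phase oscillators with Gaussian frequencies, a synchronized branch appears at a coupling $K_c$, and incoherence loses stability at the same point [2]. Finite-size scaling around it has exponents $\beta=1/2$ and $\bar\nu=5/2$ [3].

Chandra, Girvan and Ott extended the model to heterogeneous unit vectors in $\mathbb R^D$. They found a continuous transition for even $D$ and a jump for odd $D$ [4]. Qiu, Wu, Fang, Meng and Fan expanded the finite-size self-consistency equation and concluded that all even $D$ share the exponents of $D=2$, with numerical support for $D\le8$ [5]. Later work has examined the parity effect on lattices [6].

A self-consistency equation locates stationary states but does not decide their stability. This matters for even $D\ge4$, where Chandra and Ott found a continuum of incoherent states [7]. In their analysis the instability thresholds range from $K_c/2$ up to $K_c$, and a burst of coherence resets an unstable state to a stable one. The scaling theory thus rests on a premise: some incoherent state must remain stable all the way up to $K_c$.

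In this Letter we show that this premise is false for all large even $D$, and we locate the coupling at which it first fails. We then prove a corresponding statement for the nonlinear dynamics of $N$ oscillators. Table I summarizes the results, and the Supplemental Material contains the proofs.

## Globally coupled oscillators

The model is [4,5]

$$\dot\sigma_i=W_i\sigma_i+h-(\sigma_i\cdot h)\sigma_i,\qquad h=K\vec\rho,\qquad \vec\rho=\frac1N\sum_i\sigma_i .\tag{1}$$

The $W_i$ are independent antisymmetric matrices with independent standard Gaussian entries above the diagonal. The static threshold is

$$K_c=\sqrt{\frac2\pi}\,\frac{D!!}{(D-1)!!}\sim\sqrt D ,\tag{2}$$

and Ref. [5] proposes $\rho=|\vec\rho|=N^{-1/5}f\big((K-K_c)N^{2/5}\big)$.

An *incoherent state* at $N=\infty$ is a joint law of $(W,\sigma)$, with Gaussian $W$, that is invariant under $\sigma\mapsto e^{Wt}\sigma$. It has $\vec\rho=0$ because $W$ is almost surely invertible. A weak field displaces an oscillator according to $\delta\dot\sigma=W\delta\sigma+(1-\sigma\sigma^T)h$. The response to $h\propto e^{st}$ is therefore

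$$\chi(s)=\big\langle(s-W)^{-1}(1-\sigma\sigma^T)\big\rangle .$$

The state is *unstable* if $\det(1-K\chi(s))=0$ for some $\operatorname{Re}s>0$, and *stable* otherwise.

The conditional mean of $\sigma\sigma^T$ given $W$ commutes with $W$. The spectral decomposition of $W$ then gives

$$F(s):=\frac DK\,(1-K\chi)=M(s)-a(s),\tag{3}$$

$$M(s)=\int\frac{\mu(d\omega)}{s-i\omega},\qquad a(s)=\big\langle\operatorname{Tr}(s-W)^{-1}\big\rangle-\frac DK .$$

Here $\mu$ is a positive semidefinite $D\times D$ matrix measure. It satisfies $\mu(-A)=\overline{\mu(A)}$ and $\operatorname{tr}\mu(\mathbb R)=1$, where $\operatorname{tr}=D^{-1}\operatorname{Tr}$. We write $\mathcal M$ for the set of all such measures with $\operatorname{tr}\mu(\mathbb R)\le1$. Neither isotropy nor smoothness is assumed.

## Onset of instability

Set $t_H=2\sqrt D$, the Heisenberg time of $W$, and set $\kappa=D/K-D/K_c$. For bounded $K_c-K$ we have $\kappa=(K_c-K)(1+o(1))$. Section S1 computes $a(s)$ exactly and shows that

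$$a(s)=\frac{1-e^{-t_Hs}}{2s}-\frac s2-\kappa+O(1/t_H),\tag{4}$$

uniformly on bounded subsets of $\operatorname{Re}s\ge0$. The first term comes from the excess of eigenvalues of $W$ near zero, and it acts as a delayed feedback.

The mechanism is easiest to see in the *slow-plane state* (cf. [7]). There each oscillator is uniformly distributed on the unit circle in the invariant plane of its smallest frequency $\omega_1$. Since $\omega_1\sim D^{-1/2}$, we have $M(s)\approx1/s$, and the dispersion relation becomes

$$1+2\kappa s+s^2+e^{-t_Hs}\approx0 .$$

Growing roots occur near $s=ix$ when $|1-x^2+2i\kappa x|<1$, that is, when $0<x^2<2-4\kappa^2$. This heuristic suggests an oscillatory instability for $\kappa<1/\sqrt2$. The following theorem confirms the threshold and shows that no other state can raise it.

**Theorem 1.** Let $D$ be even.

(a) For each $0<k<1/\sqrt2$ there is $D_0(k)$ such that the following holds. If $D\ge D_0(k)$ and $D^{-1/3}\le K_c-K\le k$, then $\det F$ has a zero in $\operatorname{Re}s>0$ for every $\mu\in\mathcal M$. In particular, every incoherent state is unstable.

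(b) For each $k>1/\sqrt2$ and all large $D$, the slow-plane state is stable for $0<K\le K_c-k$.

Consequently, the infimum $K_*$ of the couplings at which all incoherent states are unstable satisfies

$$K_*=K_c-\frac1{\sqrt2}+o(1)\qquad(D\to\infty).\tag{5}$$

## Finite populations

To probe the nonlinear system, add a weak common field, $h=K\vec\rho+\eta\,\xi(t)$. On each interval $[j,j+1)$, let $\xi$ be constant and drawn independently and uniformly from $[-1,1]^D$.

**Theorem 2.** Fix $0<k<1/\sqrt2$, a sufficiently large even $D$, and $K=K_c-k$. There are $c,\eta_0>0$, independent of $N$, with the following property. Let $e^{-N^{1/4}}\le\eta\le\eta_0$. With probability tending to one over the $W_i$ as $N\to\infty$, every initial configuration satisfies

$$\liminf_{T\to\infty}\frac1T\int_0^T\rho(t)\,dt\ \ge\ \frac{c}{\ln(1/\eta)}\qquad\text{almost surely in }\xi .\tag{6}$$

Taking $\eta=N^{-q}$, with $q$ as large as we please, gives a mean order parameter of at least $c/(q\ln N)$. This holds at a fixed distance below $K_c$, where the scaling theory predicts decay as a power of $N$. Resetting cannot end the activity, because no stable incoherent state is available.

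**Table I.** Earlier picture and present results for large even $D$. The last two rows refer to $K=K_c-k$ with $0<k<1/\sqrt2$.

| Quantity | Refs. [5,7] | This work |
|---|---|---|
| $K_c-K_*$ | $0$ | tends to $1/\sqrt2$ |
| Stable incoherent state | exists | does not exist |
| Mean order parameter | $\lesssim N^{-1/5}$ | $\gtrsim1/\ln N$ in a field $N^{-q}$ |

## Conclusion

For $D=2$, incoherence is stable up to the static bifurcation. For all large even $D$, stable incoherence disappears a finite distance before it. The point with exponents $(1/2,5/2)$ is then no longer the onset of collective motion, so the even-$D$ models do not all share one synchronization transition.

The proof gives no numerical value for $D_0$ and does not conflict with the simulations for $D\le8$. Theorem 1 concerns the unforced model, whereas Theorem 2 uses the weak field. We have not treated lattices, or couplings within $D^{-1/3}$ of $K_c$. The smallest affected dimension and the scaling of the state that emerges at $K_*$ remain open.

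# Supplemental Material

## S1. The response function

Let $\psi_j$ be the orthonormal Hermite functions, proportional to $\mathrm{He}_j(x)e^{-x^2/4}$, and let $\mathcal K(x,x')=\sum_{j<D}\psi_j(x)\psi_j(x')$. We use three standard facts [8].

- The positive frequencies of $W$ have joint density proportional to $\prod_{j<l}(\omega_j^2-\omega_l^2)^2e^{-\sum_j\omega_j^2/2}$.
- They form a determinantal process with kernel $\mathcal K(x,x')+\mathcal K(x,-x')$.
- In the variable $y=\sqrt D\,x/\pi$, the kernel $\mathcal K$ converges to the sine kernel, locally uniformly for complex arguments.

Put $p_0(x)=\mathcal K(x,x)$. The Hermite recurrences give $p_0'=-\sqrt D\,\psi_D\psi_{D-1}$, and the Christoffel–Darboux formula gives $\mathcal K(x,-x)=p_0'/x$. The density of the $D$ signed frequencies is thus

$$p=p_0+p_0'/x .$$

We also have $\int p_0'/x=\sum_{j<D}(-1)^j=0$ and $\pi p(0)/2=\pi p_0(0)=D/K_c$.

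Define $\Theta(s)=i\int p_0'(x)\,dx/(s-ix)$. Then

$$\int\frac{p_0'(x)/x}{s-ix}\,dx=\frac{\Theta(s)}s,\qquad \frac{d}{ds}\int\frac{p_0(x)\,dx}{s-ix}=-\Theta(s).$$

Integrating the second identity from $s=0^+$ gives

$$a(s)=\frac{\Theta(s)}s-\int_0^s\Theta(u)\,du-\kappa .\tag{S1}$$

Let $Q_n(s)=\int_0^\infty r^ne^{-r^2/2-sr}dr$. By orthogonality, the factor $\mathrm{He}_{D-1}(x)$ in $\Theta$ may be replaced by its value at the pole $x=-is$. That value is $(-i)^{D-1}\langle(s+Z)^{D-1}\rangle$, with $Z$ standard normal. The remaining integral is

$$\frac1{\sqrt{2\pi}}\int\frac{\mathrm{He}_D(x)e^{-x^2/2}}{s-ix}\,dx=i^DQ_D(s).$$

Since $2Q_D(0)Q_{D-1}(0)=\sqrt{2\pi}\,(D-1)!$, we obtain

$$\Theta(s)=\frac{e^{-s^2/2}}2\,\frac{Q_D(s)}{Q_D(0)}\,\frac{Q_{D-1}(-s)-Q_{D-1}(s)}{Q_{D-1}(0)} .\tag{S2}$$

For $n=D-1,D$ and bounded complex $s$, Laplace's method gives

$$Q_n(s)/Q_n(0)=e^{-s\sqrt D}\big[e^{s^2/4}+O(D^{-1/2})\big].$$

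Hence $2\Theta=A_1-A_2e^{-t_Hs}$, where the $A_j$ are entire, equal $1$ at $s=0$, and are $1+O(1/t_H)$ on bounded sets. By Cauchy's estimate, $(A_j-1)/s=O(1/t_H)$ as well. Substitution in (S1) proves Eq. (4).

## S2. Proof of Theorem 1(a)

Suppose that, along a sequence $D\to\infty$, $\det F$ has no zero in $\operatorname{Re}s>0$. Passing to a subsequence, $\kappa\to k_\infty\in[0,1/\sqrt2)$. We first show that $\mu$ must concentrate isotropically at zero frequency, and then that this forces a zero. Throughout, $s=\gamma+ix$ and $\zeta=e^{-t_Hs}$.

### Matrix estimates

Write $\operatorname{Re}X=(X+X^*)/2$, $|X|=(X^*X)^{1/2}$ and $\ell(X)=\operatorname{tr}\ln(1+|X|)$. The functional $\ell$ is subadditive by Rotfel'd's inequality [9]. It also satisfies $D^{-1}\ln|\det X|\le\ell(X)\le\operatorname{tr}|X|$, and $\ell(cX)\le c\,\ell(X)$ for $c\ge1$.

**(I)** If $\operatorname{Re}X,\operatorname{Re}X'\ge c>0$, the principal logarithms obey

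$$|\operatorname{tr}\operatorname{Log}X-\operatorname{tr}\operatorname{Log}X'|\le3\,\ell\big((X-X')/c\big).$$

To see this, write the difference as the trace of $\int_0^\infty[(X'+z)^{-1}-(X+z)^{-1}]\,dz$. If $r_j$ are the singular values of $X-X'$, those of the integrand are at most $\min\{2/(c+z),\,r_j/(c+z)^2\}$. This integrates to at most $3\ln(1+r_j/c)$.

**(II)** Let $R(s)$ be holomorphic with $\operatorname{Re}R\ge0$, and put $H_R=D^{-1}\ln|\det(1+R)|$. Since $(1+R)^*(1+R)\ge1+R^*R$, the function $H_R$ is harmonic and

$$H_R\ge\tfrac12\operatorname{tr}\ln(1+|R|^2)\ge0 .$$

Therefore $\ell(R)\le H_R+1$, and $H_R\to0$ implies $\ell(R)\to0$.

### The branch of the logarithm

By assumption, $u=D^{-1}\log\det F$ is holomorphic in $\operatorname{Re}s>0$. At $s=2$ the matrix $F$ is real with $\operatorname{Re}F>0$, and we fix $u(2)=\operatorname{tr}\operatorname{Log}F(2)$. Then $v=u+\operatorname{Log}(2s)$ is real on the positive axis.

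We claim that

$$u=\operatorname{tr}\operatorname{Log}F\quad\text{if }\ t_H^{-1/8}\le x\le2,\quad 0<\gamma\le\gamma_1:=\frac{\ln t_H}{t_H},\quad \operatorname{Im}\zeta\ge0.\tag{S3}$$

Join such a point to $2$ by straight segments through $\gamma_1+ix$, $\gamma_1+2i$ and $2+2i$. By Eq. (4),

$$\operatorname{Re}a=\frac{\gamma}{2|s|^2}-\frac\gamma2-\operatorname{Re}\frac{\zeta}{2s}-\kappa+O(1/t_H).$$

On the first segment $\operatorname{Re}(\zeta/s)\ge-\gamma/|s|^2$, and on the others $|\zeta|\le1/t_H$. On the last two, $|s|\ge2$. Thus $\operatorname{Re}a\le-\kappa+O(t_H^{-3/4}\ln t_H)$ on the whole path, and this is negative because $\kappa\gtrsim t_H^{-2/3}$. Since $\operatorname{Re}M\ge0$, we have $\operatorname{Re}F>0$ on the path, which proves (S3).

### Step 1: a frequency band with little mass

Let $\Lambda=\ln t_H$. The interval $[t_H^{-1/8},t_H^{-1/16}]$ contains a diverging number of disjoint bands $(\epsilon/\Lambda,\epsilon\Lambda]$. Choose one for which $\operatorname{tr}\mu\{\epsilon/\Lambda<|\omega|\le\epsilon\Lambda\}\to0$, and put

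$$B=\mu\{|\omega|\le\epsilon/\Lambda\},\qquad R(s)=\int_{|\omega|>\epsilon/\Lambda}\frac{\mu(d\omega)}{s-i\omega}.$$

Then $\operatorname{tr}|s(M-R)-B|\to0$ uniformly for $|s|\ge\epsilon/2$. Also $H_{\epsilon R}(\epsilon)\le\operatorname{tr}|\epsilon R(\epsilon)|\to0$. By the Poisson inequality for nonnegative harmonic functions, the mean of $H_{\epsilon R}(\gamma+ix)$ over $x\in[\epsilon,2\epsilon]$ tends to zero, uniformly for $0<\gamma\le\epsilon/2$.

Along a subsequence, the eigenvalue distribution of $B$ converges to a probability measure $\mathcal L$ on $[0,\infty)$. Its mean is at most $\liminf\operatorname{tr}B\le1$.

Consider points with $x/\epsilon\in[1/2,5/2]$, $\gamma=O(1/t_H)$ and $H_{\epsilon R}(s)\to0$. At such points, Eq. (4) and (II) give

$$2sF=2B-1+\zeta+\mathcal E,\qquad\ell(\mathcal E)\to0 .\tag{S4}$$

In particular $\operatorname{Re}v\le4+o(1)$.

If also $\operatorname{Im}\zeta\ge c>0$, then both $2xF$ and $-i(2B-1+\zeta)$ have real part at least $c-o(1)$. Applying (I) and (S3) gives

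$$v=V(\zeta)+o(1),\qquad V(\zeta)=\int\operatorname{Log}(2\lambda-1+\zeta)\,\mathcal L(d\lambda).\tag{S5}$$

### Step 2: $V$ extends holomorphically to the unit disc

Choose $x_D\in[\epsilon,2\epsilon]$ with $H_{\epsilon R}(1/t_H+ix_D)\to0$. Move it by less than $2\pi/t_H$ so that $t_Hx_D\in2\pi\mathbb Z$. By Harnack's inequality, $H_{\epsilon R}(ix_D+w/t_H)\to0$ locally uniformly in $\operatorname{Re}w>0$.

The functions $v(ix_D+w/t_H)$ have real parts locally bounded above, so they form a normal family. By (S5) they converge to $V(e^{-w})$ on every half-strip where $\operatorname{Im}e^{-w}>0$. They therefore converge throughout $\operatorname{Re}w>0$.

By the identity theorem the limit is $2\pi i$-periodic, so $V$ extends to $0<|\zeta|<1$. Since $\operatorname{Re}V\le4$, the singularity at $0$ is removable.

For real $\zeta$, the imaginary part of $V$ is $\pi\mathcal L\{\lambda<(1-\zeta)/2\}$. Hence the distribution function of $\mathcal L$ is real analytic on $(0,1)$, and

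$$\operatorname{Im}V(0)=\pi\,\mathcal L\big([0,\tfrac12)\big).\tag{S6}$$

### Step 3: $B$ tends to the identity

Fix a large $A$, and consider $\Phi=e^{v/2}-e^{V(0)/2}$ on the rectangle $A/t_H\le\gamma\le2\epsilon$, $|x|\le2\epsilon$. There $|2sa|\le3$ and $|2s|\le6\epsilon$, so (II) gives

$$\ln|\Phi|\le C+3H_{\epsilon M},\qquad H_{\epsilon M}(\epsilon)\le1 .$$

On the left side of the rectangle, take the points with $x\in[\epsilon,3\epsilon/2]$, $\operatorname{Im}e^{-it_Hx}\ge1/2$ and $H_{\epsilon R}\le\delta_D$. If $\delta_D\to0$ slowly enough, Step 1 shows that these points have total length at least $\epsilon/7$. Their harmonic measure seen from $s=\epsilon$ therefore exceeds an absolute constant $c_0>0$. On this set, (S5) and Step 2 give $|\Phi|\le Ce^{-A}+o(1)$.

Apply the two-constants theorem [10] to the subharmonic function $\ln|\Phi|-3H_{\epsilon M}$. It yields

$$\limsup_{D\to\infty}\ln|\Phi(\epsilon)|\le C-c_0A .$$

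As $A$ is arbitrary, $\Phi(\epsilon)\to0$. But $e^{v(\epsilon)/2}$ is real and positive, so (S6) forces $\mathcal L([0,\tfrac12))=0$. Analyticity of the distribution function then gives $\mathcal L([0,1))=0$.

The mean of $\mathcal L$ is at most one, so $\mathcal L=\delta_1$. It follows that

$$\operatorname{tr}|B-1|\to0,\qquad\operatorname{tr}\mu\{|\omega|>\epsilon/\Lambda\}\to0 .$$

### Step 4: the contradiction

We now have $H_R(1)\to0$. Fix a compact interval of positive length on which $0<x^2<\min\{1,\,2-4k_\infty^2\}$. As in Step 2, there are points $x_D\to x$ in this interval, with $t_Hx_D\in2\pi\mathbb Z$, such that $H_R(ix_D+w/t_H)\to0$ locally uniformly. At $s=ix_D+w/t_H$,

$$2sF=q+e^{-w}+\mathcal E,\qquad q=1-x^2+2ik_\infty x,\qquad\ell(\mathcal E)\to0 .$$

By (I) and (S3), $v\to\operatorname{Log}(q+e^{-w})$ wherever $\operatorname{Im}e^{-w}>0$. Again $\operatorname{Re}v$ is locally bounded above. The limit thus extends to a holomorphic logarithm of $q+e^{-w}$ on all of $\operatorname{Re}w>0$.

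This is impossible, because $0<|q|<1$ and so $q+e^{-w}$ vanishes in that half-plane. ∎

## S3. Proof of Theorem 1(b)

Take $K=K_c-k$. In the slow-plane state $F$ is a scalar,

$$F(s)=\Big\langle\frac{s}{s^2+\omega_1^2}\Big\rangle-a(s).$$

It is continuous on the closed right half-plane and tends to $D/K$ at infinity. We show that $F(ix)\notin(-\infty,0]$ for $x\ge0$, and hence for all real $x$ by conjugation. By the Nyquist–Penrose argument [11], $F+\kappa'$ then has no zeros for any $\kappa'\ge0$. This covers all smaller $K$.

Let $2m(x)$ be the density of $\omega_1$, and put $y=\sqrt D\,x/\pi$, so that $t_Hx=2\pi y$. Then

$$\operatorname{Re}F(ix)=\kappa+\pi\big[m(x)-p(x)+p(0)/2\big].\tag{S7}$$

**Range $0\le y\le1/2$.** If $p_2$ is the pair correlation function, then $2m\ge p-\int_0^xp_2(x,x')\,dx'$. It suffices to show that $p(0)-p(x)\ge\int_0^xp_2$.

In the variable $y$, the limiting kernel is $2\int_0^1\cos(\pi ry)\cos(\pi ry')\,dr$. In that limit,

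$$p(0)-p(y)=1-\frac{\sin2\pi y}{2\pi y}\ge4y^2,$$

$$p_2=2\iint_{[0,1]^2}\big[\cos\pi ry\,\cos\pi r'y'-\cos\pi r'y\,\cos\pi ry'\big]^2dr\,dr'.$$

For $y'\le y\le1/2$, the bracket equals

$$(\cos\pi ry-\cos\pi ry')\cos\pi r'y'-(\cos\pi r'y-\cos\pi r'y')\cos\pi ry' .$$

Both products lie in $[-\pi^2(y^2-y'^2)/2,\,0]$. Therefore $\int_0^yp_2\le\frac4{15}\pi^4y^5\le3.25\,y^2$.

At finite $D$, both sides of the desired inequality are analytic and vanish to at least second order at $0$. They converge uniformly after division by $y^2$. So $\operatorname{Re}F\ge\kappa$ for large $D$.

**Range $1/2\le y\le1$.** Equation (4) gives

$$\operatorname{Re}F\ge\kappa-\frac{\sin2\pi y}{2x}-o(1)>0 .$$

**Large $x$.** Write $\psi=\psi_D$ and $E=\psi'^2+(D+\frac12-\frac{x^2}4)\psi^2$. The Hermite equation gives $E'=-x\psi^2/2$. Thus $E\le E(0)=(D+\frac12)\psi(0)^2=O(\sqrt D)$.

Comparing derivatives shows that $p_0=E-\psi^2/2$. Hence $p=E-\psi^2-\psi\psi'/x$, and

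$$p(x)-p(0)/2\le\psi(0)^2/2-\psi^2-\psi\psi'/x .$$

For $x\le\sqrt D$ we have $|\psi\psi'|\le E/\sqrt{3D}=O(1)$. For $x\ge\sqrt D$, the last two terms are at most $\psi'^2/4x^2\le E(0)/4D$. Here we used that $\psi'^2=E$ at every extremum of $\psi'$. By (S7), $\operatorname{Re}F>0$ for $x\ge x_0$, with $x_0$ independent of $D$.

**Range $y\ge1$, $x\le x_0$.** Put $\Psi=\mathrm{P.V.}\langle x^2/(x^2-\omega_1^2)\rangle$. Equation (4) gives

$$2ixF=2\Psi-1-x^2+e^{-2\pi iy}+2ix(\kappa+\pi m)+O(x/\sqrt D).\tag{S8}$$

We need a lower bound on $\Psi$. The joint density shows that $m$ is decreasing. The substitution $\omega_j^2\to\omega_j^2+x^2$ in it gives

$$\mathrm{Prob}(\omega_1>x)\le e^{-Dx^2/4}=e^{-\pi^2y^2/4}.$$

By Khinchine's representation of decreasing densities, $\sqrt D\,\omega_1/\pi$ is a mixture of uniform laws on intervals $[0,\alpha]$. The mixing variable satisfies

$$\langle1/\alpha\rangle=\frac{\pi p(0)}{\sqrt D}\to2,\qquad\langle(1-y/\alpha)_+\rangle=\mathrm{Prob}(\omega_1>x).$$

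With $r=\alpha/y$, each uniform law contributes to $\Psi$ the amount

$$\frac1{2r}\ln\Big|\frac{1+r}{1-r}\Big|\ \ge\ 1+\frac{\min(r,1)^2}3-\frac{10}3\Big(1-\frac1r\Big)_+ .$$

For $r<1$ this inequality follows from the power series. For $r>1$ and $z=1/r$, it follows from $z\operatorname{artanh}z\ge z^2+z^4/3$ and the tangent to that polynomial at $z=1$.

Since $y\ge1$, we also have $y^2\min(r,1)^2\ge\min(\alpha,1)^2\ge\frac34-\frac1{4\alpha}$. Averaging gives

$$\Psi\ge1+\frac{1-o(1)}{12y^2}-\frac{10}3e^{-\pi^2y^2/4}.$$

For large $D$ this implies $\Psi\ge0.76$ on $1\le y\le4/3$, and $\Psi\ge1+0.009/y^2$ on $y\ge4/3$.

Suppose now that $F(ix)$ is real and nonpositive. If $y\le4/3$, the real part of (S8) gives $\Psi=\sin^2\pi y+o(1)\le3/4+o(1)$, a contradiction.

If $y\ge4/3$, solve (S8) for $e^{-2\pi iy}$ and take the squared modulus. Using $X^2\ge2X-1$ for the real part gives

$$0\ge4(\Psi-1)+\big(4k^2-2-o(1)\big)x^2-\frac{Cx}{\sqrt D}\ \ge\ \frac{c}{Dx^2}+cx^2-\frac{Cx}{\sqrt D}.$$

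The last expression is positive for large $D$. Indeed, $Cx/\sqrt D\le cx^2/2+O(1/D)$, while $c/(Dx^2)+cx^2/2\ge c/\sqrt D$. ∎

## S4. Proof of Theorem 2

The idea is that two nearby driving fields cannot both keep the system nearly incoherent, because their difference excites an unstable mode. Constants in this section depend only on $D$ and $K$.

### Uniform instability

The set $\mathcal M$ is compact under vague convergence, which implies locally uniform convergence of $M(s)$. For large $|s|$ we have $\operatorname{Re}F\ge D/2K$, uniformly in $\mu$.

Theorem 1(a), Hurwitz's theorem and a finite covering therefore give $b>0$ with the following property. Each $\mu\in\mathcal M$ has a number $\gamma\ge b$ and a zero $s_0$ of $\det F$ such that

$$\operatorname{Re}s_0\ge\gamma+b,\qquad|s_0|\le1/b,\qquad\|F^{-1}\|\le1/b\ \text{ on }\operatorname{Re}s=\gamma .\tag{S9}$$

Fix a small $\delta$ and a large integer $J$. Put $L=\lceil(2/b)\ln(1/\eta)\rceil$ and $T=JL$, so that $T=O(N^{1/4})$. Call a realization of $\xi$ *quiet* if $\int_0^T|h|\,dt\le\delta$. We show that quiet realizations are rare.

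### Choice of a time window

Let $x_i(t)=e^{W_it}\sigma_i(0)$ be the free motion, and let $C_i$ be the infinite-time average of $x_ix_i^T$. Define

$$\Gamma(\tau)=\langle e^{W\tau}\rangle-\frac1N\sum_ie^{W_i\tau}C_i,\qquad Y(\tau,t)=\frac1N\sum_ie^{W_i\tau}\big[x_i(t)x_i(t)^T-C_i\big].$$

Each $C_i$ commutes with $W_i$ and has $\operatorname{Tr}C_i=1$. The Laplace transform of $\Gamma$ therefore satisfies $1-K\hat\Gamma=(K/D)F$ for some $\mu\in\mathcal M$.

As a function of $t$, $Y$ is a trigonometric sum with coefficients of norm at most $1/N$. Its frequencies $\Omega$ are the differences of distinct signed frequencies of a single $W_i$. Majorizing the indicator of $[0,T]$ by a Gaussian gives

$$\int_0^T\|Y(\tau,t)\|^2dt\le Z:=\frac{CT}{N^2}\sum_{\Omega,\Omega'}e^{-T^2(\Omega-\Omega')^2/4}.$$

The right side depends on neither $\tau$ nor the initial configuration. Each $\Omega$ has a bounded density, so $\langle Z\rangle\le C(1+T/N)$. Changing one $W_i$ changes $Z$ by at most $CT/N$, so the Efron–Stein inequality gives $\operatorname{Var}Z\le CT^2/N\to0$.

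Together with the law of large numbers, this shows that with probability tending to one,

$$Z\le C,\qquad\int_0^\infty e^{-b\tau}\Big\|\frac1N\sum_ie^{W_i\tau}-\langle e^{W\tau}\rangle\Big\|\,d\tau\le\delta .\tag{S10}$$

Fix such matrices $W_i$ and any initial configuration. Split $[0,T]$ into $J$ windows of length $L$. By averaging and Cauchy–Schwarz, some window $I$ satisfies

$$\int_0^\infty e^{-b\tau}\|Y(\tau,\cdot)\|_{L^2(I)}\,d\tau\le CJ^{-1/2}.\tag{S11}$$

This window does not depend on $\xi$. We relabel it as $[0,L]$.

### Comparison of two quiet realizations

Take $\gamma$ and $s_0$ from (S9). Let $l$ be a unit vector with $l^*F(s_0)=0$, and choose a coordinate $j$ with $|l_j|\ge D^{-1/2}$.

Consider two quiet realizations that differ only in the $j$th coordinate of $\xi$ on $[0,1)$, by an amount $\theta$. Mark the second by a tilde, and put $\Delta_i=\tilde\sigma_i-\sigma_i$ and $g=\tilde h-h$. Equation (1) gives, exactly,

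$$\dot\Delta_i=W_i\Delta_i+(1-\sigma_i\sigma_i^T)g+r_i,\qquad|r_i|\le2|\tilde h||\Delta_i|,\qquad\Delta_i(0)=0,$$

$$g=\frac KN\sum_i\Delta_i+\eta\theta\,e_j1_{[0,1)} .$$

Quietness also gives $|\sigma_i-x_i|\le\delta$.

Extend $g$ by zero beyond $L$. Write $\|f\|_\gamma=\|e^{-\gamma t}f\|_{L^2(0,\infty)}$ and $G=\|g\|_\gamma$. Gronwall's inequality yields, on $[0,L]$,

$$|\Delta_i(t)|\le CGe^{\gamma t},\qquad|g(t)|\le C(G+\eta|\theta|)e^{\gamma t}.$$

Duhamel's formula now gives, for all $t\ge0$,

$$g-K\,\Gamma*g=\eta\theta\,e_j1_{[0,1)}+\mathcal R,\tag{S12}$$

$$\|\mathcal R\|_\gamma\le C(\delta+J^{-1/2})(G+\eta|\theta|)+Ce^{-bL}.$$

The remainder has five parts, estimated as follows.

- Replacing the empirical mean of $e^{W_i\tau}$ by its expectation costs $C\delta G$, by (S10) and Young's inequality.
- Replacing $\sigma_i\sigma_i^T$ by $x_ix_i^T$ costs $C\delta G$.
- The terms $r_i$ cost $C\delta G$, by $\int|\tilde h|\le\delta$ and the bound on $\Delta_i$.
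- The term containing $Y$ costs $CJ^{-1/2}(G+\eta|\theta|)$, by (S11) and the pointwise bound on $g$.
- Times $t>L$ cost $Ce^{-bL}$, since $\|\Gamma\|\le2$ and $\int|g|\le2\delta$.

Choose $\delta+J^{-1/2}$ small. Plancherel's theorem on $\operatorname{Re}s=\gamma$, together with (S9), gives $G\le C(\eta|\theta|+e^{-bL})$.

Next take the Laplace transform of (S12) at $s_0$ and multiply by $l^*$. The left side vanishes. Since $\operatorname{Re}s_0\ge\gamma+b$, we obtain

$$\eta|\theta|\,|l_j|\,\Big|\frac{1-e^{-s_0}}{s_0}\Big|\le C\|\mathcal R\|_\gamma\le C(\delta+J^{-1/2})\,\eta|\theta|+Ce^{-bL}.$$

The coefficient of $\eta|\theta|$ on the left is bounded below. Decreasing $\delta+J^{-1/2}$ if necessary gives $|\theta|\le Ce^{-bL}/\eta\le C\eta$.

Thus, given all other coordinates of $\xi$, the quiet values of the chosen coordinate lie in an interval of length $C\eta$. For small $\eta_0$, the probability of being quiet is at most $1/2$.

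### Time average

A realization that is not quiet has $K\int_0^T\rho\,dt\ge\delta-\eta\sqrt D\,T\ge\delta/2$, again for small $\eta_0$. The probability bound holds for every initial configuration. It therefore applies to each successive block of length $T$, conditionally on the past.

By the martingale law of large numbers, almost surely the lower density of blocks that are not quiet is at least $1/2$. The time average of $\rho$ is then at least $\delta/(4KT)$, which is Eq. (6). ∎

## References

[1] Y. Kuramoto, *Chemical Oscillations, Waves, and Turbulence* (Springer, 1984).

[2] S. H. Strogatz and R. E. Mirollo, J. Stat. Phys. **63**, 613 (1991).

[3] H. Hong, H. Chaté, H. Park, and L.-H. Tang, Phys. Rev. Lett. **99**, 184101 (2007).

[4] S. Chandra, M. Girvan, and E. Ott, Phys. Rev. X **9**, 011002 (2019).

[5] Z. Qiu, T. Wu, S. Fang, J. Meng, and J. Fan, arXiv:2505.05760.

[6] Z. Qiu *et al.*, arXiv:2604.22151.

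[7] S. Chandra and E. Ott, Chaos **29**, 033124 (2019).

[8] M. L. Mehta, *Random Matrices*, 3rd ed. (Elsevier, 2004); P. J. Forrester and E. Nordenstam, arXiv:0804.3293.

[9] R. Bhatia, *Matrix Analysis* (Springer, 1997), Chap. IV.

[10] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995).

[11] O. Penrose, Phys. Fluids **3**, 258 (1960).
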